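\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}

\newcommand{\kk}{\Bbbk}
\newcommand{\m}{\mathfrak m}
\newcommand{\M}{\mathfrak M}
\newcommand{\p}{\mathfrak p}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\R}{\mathcal R}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Symbolic blowup algebras of certain monomial curves]
{Symbolic blowup algebras of certain monomial curves through a basis of products of minors}
\author{Claude}
\date{Autonomous unpublished manuscript}
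\keywords{Symbolic Rees algebra, monomial curve, Cohen-Macaulay, Gorenstein}
\subjclass[2020]{Primary: 13A30, 13H10, 13P10}

\begin{abstract}
Let $\p$ be the prime ideal of the affine monomial curve with exponents $d,d+m,\dots,d+(d-1)m$, where $d\ge 2$ and $m\ge 1$ are coprime. D'Cruz and Masuti showed that the symbolic powers of $\p$ are generated by products of minors of a Hankel matrix. They deduced that $G_s(\p)$ is Gorenstein and that $\R_s(\p)$ is Cohen-Macaulay, which settled a question of Goto. We give a short proof of these results over an arbitrary field. We factor every monomial by a greedy rule and count the factorizations by division with remainder. This produces one basis which describes all the symbolic powers and exhibits $G_s(\p)$ as a free module over a polynomial ring. We also show that $\R_s(\p)$ is Gorenstein exactly when $d\le 3$.
\end{abstract}

\maketitle

\section{Introduction}

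For a prime ideal $\p$ of a Noetherian ring $R$, the symbolic powers of $\p$ are the ideals $\p^{(n)}:=\p^nR_\p\cap R$. They give rise to two blowup algebras,
\[
\R_s(\p):=\bigoplus_{n\ge0}\p^{(n)}t^n
\qquad\text{and}\qquad
G_s(\p):=\bigoplus_{n\ge0}\p^{(n)}/\p^{(n+1)}.
\]
We study them when $R=\kk[[x_1,\dots,x_d]]$ for a field $\kk$ and $\p$ is the kernel of
\[
\phi:R\longrightarrow\kk[[\tau]],\qquad \phi(x_i)=\tau^{\,d+(i-1)m},
\]
where $d\ge2$, $m\ge1$ and $\gcd(d,m)=1$.

Much of the interest in $\R_s(\p)$ comes from R.~Cowsik's observation that a curve is a set-theoretic complete intersection once its symbolic Rees algebra is Noetherian \cite{cowsik}. Even for monomial space curves this algebra may fail to be Noetherian \cite{gnw}, and it may be Noetherian without being Cohen-Macaulay \cite{morimoto-goto}. For the curves above, S.~Goto proved in 1994 that $\R_s(\p)$ is always Noetherian and is Cohen-Macaulay for $d\le4$, and he asked what happens for $d\ge5$ \cite[page~58]{goto}.

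C.~D'Cruz and S.~K.~Masuti answered this question in \cite{DM}. They proved that $\p^{(n)}$ is generated by certain products of minors, and found its leading ideal $I_n$ modulo $x_1$. From this they obtained that $G_s(\p)$ is Gorenstein and $\R_s(\p)$ is Cohen-Macaulay for every $d$. Most of their effort goes into the monomial ideals $I_n$. They compute $(I_n:x_i^i)$ by an algorithm, enumerate a spanning set of $I_{n-1}/(I_n:x_d)$, and bound the colength of $I_n$ by a double induction. They then pass to the blowup algebras by means of Koszul complexes and the criteria of \cite{goto}. A variant of the method for curves in $3$-space appears in \cite{dcruz}. We know of no other proof for general $d$.

In the present paper a single elementary count (Lemma~\ref{count}) replaces all of these computations. We pack the variables of each monomial $u$ in $x_2,\dots,x_d$ into bins, and let $w(u)$ be the degree of $u$ minus the number of bins. The packing leads to a product of minors $g_u\in\p^{(w(u))}$, and the count shows that the $g_u$ with $w(u)<n$ are a basis of $R/\p^{(n)}$ over $\kk[[x_1]]$. From this basis we read off the generators and the leading ideal of $\p^{(n)}$ (Theorem~\ref{symbolic}) and the Cohen-Macaulayness of $G_s(\p)$ (Proposition~\ref{free}). It follows that $\R_s(\p)$ is Cohen-Macaulay (Theorem~\ref{cm-rees}), that $G_s(\p)$ is Gorenstein, and that $\R_s(\p)$ is Gorenstein if and only if $d\le3$ (Theorem~\ref{gorenstein}). The last condition is given as $d=3$ in \cite[Theorem~7.2]{DM}. The case $d=2$ has to be added, because then $\p$ is principal and $\R_s(\p)$ is a polynomial ring over $R$. We do not revisit the numerical invariants which \cite{DM} computes as an application when $d=3$.

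Our proofs assume only standard commutative algebra, but several of the ideas have earlier sources. The matrix, the minors $f_i$ and the containments in Lemma~\ref{containment} are taken from \cite{goto}. The reduction modulo $x_1$, the monomial order, the leading terms in Lemma~\ref{leading} and the comparison of lengths are those of \cite{DM}. A recursion similar to \eqref{places} is used for another purpose in the proof of \cite[Proposition~4.1]{DM}. Attaching a product of minors to each monomial by a greedy factorization is the method of A.~Conca for generic Hankel matrices \cite{conca} (see also \cite{nam}), although his factorization differs from ours. Finally, the local cohomology and class group arguments of Section~\ref{applications} are special cases of known ones \cite{goto-shimoda,trung-ikeda,goto-nishida,simis-trung}, which we write out for completeness. What is new is the packing, its count, and the basis they give.

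The paper is arranged as follows. Section~\ref{prelim} introduces the minors and computes the rank of $R/\p^{(n)}$. In Section~\ref{order} we find the leading monomials of the minors. Section~\ref{packing} contains the count. We describe the symbolic powers in Section~\ref{powers} and treat the blowup algebras in Section~\ref{applications}.

\section{Preliminaries}\label{prelim}

We keep $R$, $\phi$ and $\p$ as in the introduction, write $\m$ for the maximal ideal of $R$, and put $\p^{(n)}=R$ for $n\le0$. Let
\[
T:=\kk[x_1,\dots,x_d],\qquad T':=T/x_1T=\kk[x_2,\dots,x_d],\qquad V:=\kk[[x_1]].
\]
A bar denotes the image in $T'$ of an element of $T$.

\subsection{The minors}
Put $x_{d+i}:=x_1^mx_i$ for $1\le i\le d-1$, so that $\phi(x_i)=\tau^{d+(i-1)m}$ for all $i\le 2d-1$. Let $X$ be the $d\times d$ Hankel matrix $(x_{r+s-1})$. For $1\le i\le d-1$, let $\J_i\subseteq T$ be the ideal generated by the maximal minors of the first $i+1$ rows of $X$, and let $f_i$ be the one among these minors which uses the first $i+1$ columns. For $n\ge0$ set
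\[
\I_n:=\sum_{a_1+2a_2+\dots+(d-1)a_{d-1}=n}\J_1^{a_1}\cdots\J_{d-1}^{a_{d-1}}.
\]
Laplace expansion along the last row gives $\J_i\subseteq\J_{i-1}$, where $\J_0:=T$. Hence $\I_{n+1}\subseteq\I_n$.

\begin{lemma}\label{containment}
We have $\J_i\subseteq\p^{(i)}$ for $1\le i\le d-1$. Consequently $\I_nR\subseteq\p^{(n)}$ for all $n$.
\end{lemma}

\begin{proof}
Work over $R_\p$, where $x_1$ is a unit. For $r=2,\dots,i+1$, subtract $x_r/x_1$ times the first row of $X$ from row $r$. The minors generating $\J_i$ do not change. The new entries $(x_1x_{r+s-1}-x_rx_s)/x_1$ of these $i$ rows lie in $\p R_\p$, so the minors lie in $\p^iR_\p$.
\end{proof}

\subsection{Computation of the rank}
Put $N(n):=d\binom{n+d-2}{d-1}$ for $n\ge1$, and $N(n):=0$ for $n\le0$.

\begin{lemma}\label{rank}
For all $n\ge1$, the ring $R/\p^{(n)}$ is a free $V$-module of rank $N(n)$.
\end{lemma}

\begin{proof}
This ring is complete of dimension one and $x_1$ is a nonzerodivisor on it, so it is finite and free over $V$. Inverting $x_1$ gives $R_\p/\p^nR_\p$, which has length $\binom{n+d-2}{d-1}$ because $R_\p$ is regular of dimension $d-1$. The residue field of $R_\p$ contains $\kk((x_1))=\kk((\tau^d))$ and $x_2/x_1=\tau^m$. As $\gcd(d,m)=1$, it is $\kk((\tau))$, and so has degree $d$ over $\kk((x_1))$.
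\end{proof}

\section{Leading monomials of the minors}\label{order}

We use the monomial order of \cite{DM} on $T'$. Monomials are compared first by degree. Of two monomials of equal degree, the larger is the one with the smaller exponent at the first variable where they differ. We write $LI(\cdot)$ for the leading ideal.

\begin{definition}
A \emph{block} is a monomial $v=x_{j_1}\cdots x_{j_l}$ of $T'$ with $1\le l\le j_1\le\dots\le j_l\le d$. We denote by $\Delta(v)$ the minor of $X$ on the first $l$ rows and on the columns $s_h:=j_h-l+h$, $h=1,\dots,l$.
\end{definition}

The definition makes sense since $1\le s_1<\dots<s_l\le d$. Note that $\Delta(v)\in\J_{l-1}$ and $\Delta(x_{i+1}^{i+1})=f_i$. The blocks of degree $i+1$ generate the ideal $J_i:=(x_{i+1},\dots,x_d)^{i+1}$ of $T'$. Set
\[
I_n:=\sum_{a_1+2a_2+\dots+(d-1)a_{d-1}=n}J_1^{a_1}\cdots J_{d-1}^{a_{d-1}}.
\]
As before, $J_i\subseteq J_{i-1}$ (with $J_0:=T'$) and $I_{n+1}\subseteq I_n$.

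\begin{lemma}\label{leading}
For every block $v$, the polynomial $\overline{\Delta(v)}$ is a form with leading monomial $v$.
\end{lemma}

\begin{proof}
Regard $x_1,\dots,x_{2d-1}$ for the moment as independent variables, and order their monomials by the same rule. The antidiagonal term of $\Delta(v)$ is $\prod_h x_{(l+1-h)+s_h-1}=v$. Any other term of the determinant matches some rows $r<r'$ with columns $s<s'$. Exchanging the two columns replaces $x_{r+s-1}x_{r'+s'-1}$ by $x_{r+s'-1}x_{r'+s-1}$. This gives a larger term, because $r+s-1$ is strictly less than the other three indices. Hence $v$ is strictly larger than all other terms. Passing to $T'$ sets $x_1$ and $x_{d+1},\dots,x_{2d-1}$ equal to zero, and the term $v$ survives.
\end{proof}

\section{Packing a monomial into blocks}\label{packing}

In this section we factor each monomial of $T'$ into blocks and prove the count on which the paper rests.

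\begin{definition}
Let $u=x_2^{a_2}\cdots x_d^{a_d}$. Place the $\deg u$ variables of $u$ into bins, one at a time and in order of increasing index, by the following rule. If the most recent bin has a free place, then $x_i$ takes that place. Otherwise, or if there is no bin yet, $x_i$ opens a new bin with $i$ places and takes one of them.

A bin opened by $x_i$ holds at most $i$ variables, all of index at least $i$, so their product is a block. We call the resulting factorization $u=v_1\cdots v_r$ into blocks the \emph{packing} of $u$, and put
\[
w(u):=\deg u-r=\sum_{j=1}^r(\deg v_j-1).
\]
\end{definition}

For example, the packing of $u=x_2^3x_3^2x_4$ is $(x_2x_2)(x_2x_3)(x_3x_4)$. Here $w(u)=3$ and the last bin has one free place.

\begin{lemma}\label{count}
\hfill
\begin{enumerate}
\item $w(x_i^iu)=w(u)+i-1$ for every monomial $u$ of $T'$ and $2\le i\le d$.
\item For all $n\ge1$, at most $N(n)$ monomials $u$ of $T'$ satisfy $w(u)<n$.
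\end{enumerate}
\end{lemma}

\begin{proof}
Let $q_i$ be the number of bins opened by $x_i$. Let $c_i$ be the number of free places once all the variables of index at most $i$ have been placed; thus $c_1=0$. Only the most recent bin can have free places, so $0\le c_i<i$. Counting places gives
\begin{equation}\label{places}
c_i=c_{i-1}+iq_i-a_i\qquad(2\le i\le d).
\end{equation}

(1) Since $0\le c_i<i$, equation \eqref{places} determines $q_i$ and $c_i$ from $c_{i-1}$ and $a_i$. Adding $i$ to $a_i$ therefore adds $1$ to $q_i$, and leaves every other $q_j$ and every $c_j$ unchanged. So the degree goes up by $i$ and the number of bins goes up by $1$.

(2) Put $b_i:=a_i-q_i\ge0$, so that $w(u)=b_2+\dots+b_d$. Then \eqref{places} reads
\[
b_i+c_i=(i-1)q_i+c_{i-1},\qquad 0\le c_{i-1}<i-1.
\]
Thus $q_i$ and $c_{i-1}$ are the quotient and the remainder of $b_i+c_i$ on division by $i-1$. Taking $i=d,d-1,\dots,2$ in turn, we recover every $q_i$, and hence every $a_i=b_i+q_i$, from $(b_2,\dots,b_d,c_d)$. There are $d$ possible values of $c_d$, and $\binom{n+d-2}{d-1}$ tuples $(b_2,\dots,b_d)$ of nonnegative integers with sum less than $n$.
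\end{proof}

Let $B$ be the finite set of monomials $x_2^{a_2}\cdots x_d^{a_d}$ with $a_i<i$ for all $i$. Every monomial of $T'$ can be written uniquely as $u=u_0\prod_{i=1}^{d-1}(x_{i+1}^{i+1})^{e_i}$ with $u_0\in B$ and $e_i\ge0$. If $u_0=v_1\cdots v_r$ is the packing of $u_0$, we define
\begin{equation}\label{gu}
g_u:=\Delta(v_1)\cdots\Delta(v_r)\,f_1^{e_1}\cdots f_{d-1}^{e_{d-1}}\in T.
\end{equation}

\begin{proposition}\label{properties}
\hfill
\begin{enumerate}
\item $g_u\in\I_{w(u)}$ for every monomial $u$ of $T'$.
\item $\overline{g_u}$ is a form with leading monomial $u$. In particular, the $\overline{g_u}$ are a homogeneous $\kk$-basis of $T'$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{count}(1) we have $w(u)=\sum_j(\deg v_j-1)+\sum_i ie_i$, which gives (1). Lemma~\ref{leading} gives (2).
\end{proof}

\section{A basis of $R/\p^{(n)}$}\label{powers}

We can now describe all the symbolic powers. Write $\p^{(n)}T'$ for the image of $\p^{(n)}\cap T$ in $T'$.

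\begin{theorem}\label{symbolic}
Let $n\ge1$.
\begin{enumerate}
\item $\p^{(n)}=\I_nR$. In particular,
\[
\p^{(n)}=\sum_{a_1+2a_2+\dots+(d-1)a_{d-1}=n}\p^{a_1}(\p^{(2)})^{a_2}\cdots(\p^{(d-1)})^{a_{d-1}}.
\]
\item The $g_u$ with $w(u)<n$ form a $V$-basis of $R/\p^{(n)}$.
\item $LI(\p^{(n)}T')=LI(\I_nT')=I_n$, and a monomial $u$ lies in $I_n$ if and only if $w(u)\ge n$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{properties}(1), $\I_n$ contains every $g_u$ with $w(u)\ge n$, and by Lemma~\ref{count}(2) this leaves out only finitely many $u$. By Proposition~\ref{properties}(2), $\I_nT'$ therefore contains all forms of large degree, and the $g_u$ with $w(u)<n$ span $R/(\I_n,x_1)R$ over $\kk$. Hence
\begin{align*}
N(n)&=\ell\big(R/(\p^{(n)},x_1)\big)&&\text{[Lemma~\ref{rank}]}\\
&\le\ell\big(R/(\I_n,x_1)R\big)&&\text{[Lemma~\ref{containment}]}\\
&\le\#\{u: w(u)<n\}\\
&\le N(n)&&\text{[Lemma~\ref{count}(2)]},
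\end{align*}
and all these numbers are equal.

(1) We get $\p^{(n)}\subseteq\I_nR+x_1R$. Since $x_1$ is a nonzerodivisor modulo $\p^{(n)}$, this means that $\p^{(n)}=\I_nR+x_1\p^{(n)}$, and Nakayama's lemma gives $\p^{(n)}=\I_nR$. The displayed sum lies between $\I_nR$ and $\p^{(n)}$ by Lemma~\ref{containment}.

(2) The $g_u$ with $w(u)<n$ are a $\kk$-basis of $R/(\p^{(n)},x_1)$. So they are a basis of the finite free $V$-module $R/\p^{(n)}$.

(3) The $\overline{g_u}$ with $w(u)\ge n$ lie in $\I_nT'\subseteq\p^{(n)}T'$, and the remaining $\overline{g_u}$ are linearly independent modulo $\p^{(n)}T'$. Hence both ideals have the $\kk$-basis $\{\overline{g_u}:w(u)\ge n\}$, and their leading monomials are exactly the $u$ with $w(u)\ge n$. The packing of such a $u$ shows that $u\in I_{w(u)}\subseteq I_n$. Conversely, $I_n\subseteq LI(\I_nT')$ by Lemma~\ref{leading}.
\end{proof}

The next statement, which is the route to the blowup algebras in \cite{goto} and \cite{DM}, is not needed below. We record it because it is now immediate.

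\begin{corollary}
For all $n\ge1$ and $1\le k\le d-1$, the ring $R/(\p^{(n)},f_1,\dots,f_k)$ is Cohen-Macaulay. More precisely, it is free over $V$ of rank
\[
\ell\left(\frac{T'}{I_n+(x_2^2,\dots,x_{k+1}^{k+1})}\right)
=\sum_{S\subseteq\{1,\dots,k\}}(-1)^{|S|}\,N\Big(n-\sum_{i\in S}i\Big).
\]
\end{corollary}

\begin{proof}
By \eqref{gu}, $f_ig_u=g_{u'}$ with $u'=x_{i+1}^{i+1}u$. So the ideal $(f_1,\dots,f_k)$ of $R/\p^{(n)}$ is spanned by the basis elements $g_u$ with $u\in(x_2^2,\dots,x_{k+1}^{k+1})$, and the other basis elements give a basis of the quotient. They are counted by inclusion and exclusion, using Lemma~\ref{count}(1) and $\#\{u:w(u)<n\}=N(n)$.
\end{proof}

\section{Applications}\label{applications}

Put $\R:=\R_s(\p)$ and $G:=G_s(\p)$. By Theorem~\ref{symbolic}(1), $\R$ is finitely generated over $R$, and so is Noetherian. Let $\M:=\m+\R_+$ be its maximal homogeneous ideal, and write $H^i$ for local cohomology with support in $\M$.

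\subsection{Cohen-Macaulayness of the symbolic blowup algebras}
Let $x_1^\star$, $f_i^\star$ and $g_u^\star$ be the classes of $x_1$, $f_i$ and $g_u$ in $G_0$, $G_i$ and $G_{w(u)}$. We regard $G$ as a graded algebra over the polynomial ring $P:=V[y_1,\dots,y_{d-1}]$, where $\deg y_i=i$ and $y_i\mapsto f_i^\star$.

\begin{proposition}\label{free}
\hfill
\begin{enumerate}
\item $G$ is a free $P$-module with basis $\{g_u^\star:u\in B\}$. In particular, $G$ is Cohen-Macaulay and $x_1^\star,f_1^\star,\dots,f_{d-1}^\star$ is a regular sequence in $G$.
\item $H^i(G)=0$ for $i\ne d$, and $H^d(G)_n=0$ for $n\ge0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The module $G_n$ is the kernel of $R/\p^{(n+1)}\to R/\p^{(n)}$. By Theorem~\ref{symbolic}(2) it has the $V$-basis $\{g_u^\star:w(u)=n\}$. By \eqref{gu}, the $g_u^\star$ are precisely the products of a $g_{u_0}^\star$, $u_0\in B$, with a monomial in the $f_i^\star$.

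(2) The ideals $\M G$ and $(x_1,y_1,\dots,y_{d-1})G$ have the same radical, so we may compute over $P$. The local cohomology of $P$ with support in $(x_1,y_1,\dots,y_{d-1})$ vanishes except in cohomological degree $d$, where it lives in degrees at most $-(1+\dots+(d-1))=-\binom d2$. By (1), it is enough to check that $w(u)<\binom d2$ for $u\in B$. This is clear for $u=1$, and otherwise $w(u)<\deg u\le\binom d2$.
\end{proof}

\begin{theorem}\label{cm-rees}
The ring $\R_s(\p)$ equals $R[\p t,\J_2t^2,\dots,\J_{d-1}t^{d-1}]$ and is Cohen-Macaulay.
\end{theorem}

\begin{proof}
The equality restates Theorem~\ref{symbolic}(1). As $\dim\R=d+1$, it remains to show that $H^i(\R)_n=0$ for all $i\le d$ and all $n$.

First let $n<0$. For $j\ge0$ put $F_j:=\bigoplus_{e\ge0}\p^{(e-j)}t^e$. These $\R$-modules increase from $F_0=\R$, their union is $R[t]$, and $F_j/F_{j-1}\cong G(-j)$ for $j\ge1$. Since $H^{i-1}(G)=0$, each map $H^i(F_{j-1})\to H^i(F_j)$ is injective. Hence $H^i(\R)$ embeds in $H^i(R[t])$. As $\M R[t]=\m R[t]$, the latter module is $H^i_\m(R)[t]$, which is zero in negative degrees.

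Now let $n\ge0$, and consider the exact sequences
\[
0\to\R_+\to\R\to R\to0,\qquad 0\to\R_+(1)\to\R\to G\to0.
\]
The local cohomology of $R$ is concentrated in degree $0$, so the first sequence gives $H^i(\R)_{n+1}\cong H^i(\R_+)_{n+1}$. Since $H^i(G)_n=0$, the second shows that $H^i(\R_+)_{n+1}$ maps onto $H^i(\R)_n$. The module $H^i(\R)$ is Artinian and so vanishes in large degrees. By descending induction, $H^i(\R)_n=0$ for all $n\ge0$.
\end{proof}

\subsection{Gorensteinness of the symbolic blowup algebras}
Put $E:=\R[t^{-1}]=\bigoplus_{n\in\mathbb Z}\p^{(n)}t^n$. Then $E/t^{-1}E=G$ and $E[t]=R[t,t^{-1}]$ are both Cohen-Macaulay, and hence so is $E$. We use Nagata's theorem: if $A$ is a Noetherian normal domain and the multiplicative set $S$ is generated by units and prime elements, then the map of divisor class groups $\Cl(A)\to\Cl(S^{-1}A)$ is bijective \cite[\S7]{fossum}.

\begin{lemma}\label{localize}
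Let $A$ be $\R$ or $E$. Then $A$ is Gorenstein if and only if $A_\p:=A\otimes_RR_\p$ is Gorenstein.
\end{lemma}

\begin{proof}
Let $\ord$ be the order valuation of the regular local ring $R_\p$. The ring $A$ is the part of $R[t]$ or of $R[t,t^{-1}]$ on which the valuation $\sum r_nt^n\mapsto\min_n(\ord r_n-n)$ is nonnegative. So $A$ is normal. If $\pi\notin\p$ is a prime element of $R$, then $\pi R\cap\p^{(n)}=\pi\p^{(n)}$. Hence $\pi A=A\cap\pi R[t,t^{-1}]$, and $\pi$ is prime in $A$. As $R$ is factorial, Nagata's theorem gives $\Cl(A)\cong\Cl(A_\p)$.

The Cohen-Macaulay normal domain $A$ is a graded quotient of a polynomial ring over $R$. It therefore has a graded canonical module $\omega$, which is reflexive of rank one, and $\omega_\p$ is a canonical module of $A_\p$. Each of $A$ and $A_\p$ has a unique maximal homogeneous ideal, so each is Gorenstein exactly when its canonical module is free \cite[\S\S3.3, 3.6]{BH}. Finally, $\omega$ is free if and only if $\omega_\p$ is free, because $\Cl(A)\cong\Cl(A_\p)$.
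\end{proof}

\begin{theorem}\label{gorenstein}
Let $d\ge2$.
\begin{enumerate}
\item $G_s(\p)$ is Gorenstein.
\item $\R_s(\p)$ is Gorenstein if and only if $d\le3$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The ring $E_\p/t^{-1}E_\p$ is the associated graded ring of $R_\p$, which is a polynomial ring over a field, and $E_\p[t]=R_\p[t,t^{-1}]$. So $E_\p$ is regular. By Lemma~\ref{localize}, $E$ is Gorenstein, and hence so is $G=E/t^{-1}E$.

(2) Let $z_1,\dots,z_{d-1}$ be a regular system of parameters of $R_\p$. Then $\R_\p$ is the Rees algebra of $(z_1,\dots,z_{d-1})$, which is the quotient of $R_\p[Y_1,\dots,Y_{d-1}]$ by the $2\times2$ minors of
\[
\begin{pmatrix}z_1&\cdots&z_{d-1}\\ Y_1&\cdots&Y_{d-1}\end{pmatrix}.
\]
For $d=2$ this ring is regular, and for $d=3$ it is a hypersurface. For $d\ge4$ it is minimally resolved by the Eagon-Northcott complex \cite{EN}, whose last module has rank $d-2>1$, so it is not Gorenstein. Lemma~\ref{localize} completes the proof.
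\end{proof}

\end{document}
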